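\documentclass{article}
\usepackage{amsmath,amssymb}
\title{The identities of $\aleph_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\oo}{\omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\df}{\noindent{\bf Definition}\ }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}
\maketitle

\begin{abstract}
For every $1\leq n<\oo$ we generate, by two operations on finite
structures, a set $\I_n$ of finite color patterns (identities).
It is consistent that some coloring $F:[\oo_n]^{<\oo}\to\oo$ realizes
no identity outside $\I_n$. Conversely, every such coloring realizes
all of $\I_n$. The converse is proved in ZFC for $n\leq 2$, and for
$n\geq 3$ from an approachability assumption whose failure requires a
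Mahlo cardinal in $L$. We deduce a completeness theorem for models of
type $(\aleph_n,\aleph_0)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Komj\'ath and Shelah showed in \cite{KS1} that if the finite subsets of
$\oo_n$ are colored with countably many colors, then some finite set
is the union of two different sets of the same color in at least
$2^n-1$ ways. In \cite{KS2} they showed that this number is
consistently the best possible. This is one case of a general problem.
An {\sl identity} is a pair $(r,E)$, where $r<\oo$ and $E$ is an
equivalence relation on the subsets of $r$ under which equivalent sets
have the same size. A coloring $F:[\oo_n]^{<\oo}\to\oo$ {\sl realizes}
it if there is an increasing $h:r\to\oo_n$ such that $a\,E\,b$ implies
$F(h[a])=F(h[b])$. Which identities does every coloring realize?

Shelah introduced identities in \cite{S1}, as they control the
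compactness and transfer properties of two-cardinal models. He described
them for $\aleph_1$ in \cite{S3}, and for the cardinals from
$\aleph_\oo$ up to the continuum in \cite{S2}. For $2\leq n<\oo$,
special families have been treated, each by a forcing of its own
\cite{KS2,GS1,S5}. The answer depends on the model of set theory, even
when the continuum is large \cite{GS2}. So the questions are which
identities cannot be avoided, and whether one coloring can avoid all
the others.

Here we answer both questions for every $n$, up to the following
hypothesis. Call a set $S\subseteq\oo_j$ {\sl approachable} if there is
a sequence $\langle a_\alpha:\alpha<\oo_j\rangle$ such that every
$\delta\in S$ has a cofinal subset of order type $\cf(\delta)$, all of
whose proper initial segments are among the $a_\alpha$, $\alpha<\delta$.
Let $(A_j)$ be the statement that $\oo_j$ has a stationary approachable
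subset consisting of ordinals of cofinality $\oo_{j-1}$. It follows from
$\Box_{\oo_{j-1}}$, so it holds in every cardinal preserving extension
of $L$, and it can fail only if $\oo_j$ is Mahlo in $L$
(see \cite{J,C}).

We define an explicit set $\I_n$ of identities. Theorem 1 gives a
cardinal preserving forcing which adds a coloring realizing only members
of $\I_n$. Theorem 2 says that if $(A_j)$ holds for $2\leq j<n$, then
every coloring realizes all members of $\I_n$. Thus $\I_n$ consists of
exactly those identities which are provable from these assumptions. For
$n=2$ there is no assumption, and $\I_2$ is the set of identities
provable in ZFC.

In particular, the coloring of Theorem 1 omits every identity that any
coloring omits in any cardinal preserving extension of $L$. For example,
it has the property obtained in \cite{KS2}. Theorem 3 is the
corresponding completeness theorem for two-cardinal models. We do not
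know whether the assumptions $(A_j)$ can be dropped for $n\geq 3$. Also,
$\I_n$ is recursively enumerable by its definition, but we do not show
that it is decidable.

Conditions built by a history of doublings come from \cite{BS} and
\cite{KS2}. The use of models as side conditions is due to
Todor\v{c}evi\'c \cite{T}, and our gaps generalize those in Neeman's
chains of models of two sizes \cite{N}. The main step is to amalgamate
finite systems of models of $n$ sizes in such a way that the outcome is
the same in every universe. For this we use coherent enumerations, in
the spirit of Jensen's squares and morasses.

\bigskip
\noindent{\bf Notation}
The integer $n\geq 1$ is fixed, and $\oo_0=\oo$. We write $f[A]$ for the
image of $A$ and $f|A$ for the restriction of $f$ to $A$. The letter
$\chi$ denotes a sufficiently large regular cardinal.

\section{Frames}

\df A {\sl coding} consists of sets
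$L_j\subseteq\{\gamma:\oo_{j-1}<\gamma<\oo_j\}$ for $1\leq j\leq n$,
with $L_0=\emptyset$, and of the following data. Each $\gamma\in L_j$
has an ordinal $o(\gamma)\in L_k\cup\{\oo_k\}$, for some $k<j$, and a
function $e_\gamma:o(\gamma)\to\gamma$ with
$\oo\subseteq e_\gamma[\oo]$. If $\xi\in L_k\cap o(\gamma)$ and
$\tau=e_\gamma(\xi)$, then
\[
 \tau\in L_j,\qquad o(\tau)=\xi,\qquad e_\tau=e_\gamma|\xi .
\]
The elements of $L_k\cup\{\oo_k\}$ are said to be on {\sl level} $k$.

\bigskip
Put $P_{\oo_k}=\oo_k$ and $P_\gamma=e_\gamma[P_{o(\gamma)}]$. Then
$\oo\subseteq P_\gamma\subseteq\gamma$, and
$P_{e_\gamma(\xi)}=e_\gamma[P_\xi]$ for $\xi$ as above. Let $\A_0$ be
the structure on $\oo_n$ with the order, the sets $L_j$, the constants
$\oo_k$ ($k<n$), the graphs of $o$ and of
$(\gamma,\xi)\mapsto e_\gamma(\xi)$, and the relation $y\in P_\gamma$.

\bigskip
\df A {\sl node} of rank $m<n$ is a sequence
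$\mu=(\mu_{m+1},\dots,\mu_n)$, with $\mu_j\in L_j$ and
$o(\mu_j)=\oo_m$, such that the set $M_\mu=P_{\mu_n}$ is an elementary
substructure of $\A_0$, $\oo_m\subseteq M_\mu$, and
$M_\mu\cap\oo_j=P_{\mu_j}$ for $m<j\leq n$.

\begin{lem}
Assume $(A_j)$ for $2\leq j\leq n$. There is a coding with the following
property. If $m<n$, $W\subseteq\oo_n$ is finite and $x\in H(\chi)$, then
there are $N\prec H(\chi)$ of cardinality $\aleph_m$ with $x\in N$, and
a node $\mu$ of rank $m$, such that $M_\mu=N\cap\oo_n$ and
$W\cap\oo_j\subseteq e_{\mu_j}[\oo]$ for $m<j\leq n$.
\end{lem}

\pf For $m<j\leq n$ there is a stationary approachable set
$S_{m,j}\subseteq\oo_j$ of ordinals of cofinality $\oo_m$, all above
$\oo_{j-1}$. This is trivial for $m=0$, it is a theorem of Shelah
\cite{S4} for $m+1<j$, and it is $(A_j)$ otherwise. Fix these sets, the
witnessing sequences, and the witnessing cofinal sets
$C_\delta\subseteq\delta$. Fix also surjections
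$\varphi^j_\alpha:\oo_{j-1}\to\alpha+1$ for $\alpha<\oo_j$. Let
$H_1\subseteq\dots\subseteq H_n$ be elementary submodels of a large
$H(\theta)$ containing these systems as elements, with
$\oo_j\subseteq H_j$ and $|H_j|=\aleph_j$.

We define $L_j$ by recursion on $j$. Let $G_j$ be the set of functions
$g\in H_j$ into $\oo_j$ such that $\oo\subseteq g[\oo]$ and the domain
of $g$ is on some level $k<j$. For such a $g$, and $\xi\in L_k$ in its
domain, we have $g|\xi\in G_j$. Choose distinct limit ordinals $c_j(g)$
between $\oo_{j-1}$ and $\oo_j$, so that $c_j(g)$ exceeds all values of
$g$ and all these $c_j(g|\xi)$. To do so, reserve disjoint unbounded
sets for the various $g$ and use recursion on the domain. Let $L_j$ be
the range of $c_j$. For $\gamma=c_j(g)$ let $o(\gamma)$ be the domain of
$g$, and put $e_\gamma(\xi)=c_j(g|\xi)$ if $\xi\in L_k$ and
$e_\gamma(\xi)=g(\xi)$ otherwise. This is a coding.

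Let $m$, $W$, $x$ be given. Let $\Sk$ denote the Skolem hull in
$H(\chi)$, with a well ordering and with constants for $W$, $x$ and the
systems chosen above. Pick $\delta_n,\dots,\delta_{m+1}$, in this order,
so that $\delta_j\in S_{m,j}$ and
\[
 \Sk(\delta_j\cup X_{j+1}\cup\dots\cup X_n)\cap\oo_j=\delta_j ,
\]
where $X_i$ is the set of proper initial segments of $C_{\delta_i}$.
This is possible, as $|X_i|=\aleph_m<\aleph_j$. Put
$N=\Sk(\oo_m\cup X_{m+1}\cup\dots\cup X_n)$. By approachability
$X_i\subseteq\Sk(\delta_i)$. Hence
$C_{\delta_j}\subseteq N\cap\oo_j\subseteq\delta_j$, and so
\[
 N\cap\oo_j=\{\varphi^j_\alpha(\zeta):
   \alpha\in C_{\delta_j},\ \zeta\in N\cap\oo_{j-1}\}.
\]
Starting with the identity map of $\oo_m$ and using the canonical
pairing function, we get from this formula surjections
$g_j:\oo_m\to N\cap\oo_j$ with $g_j\in H_j$. Every proper initial
segment of $g_j$ is computed from proper initial segments of
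$C_{\delta_j}$ and $g_{j-1}$, so it belongs to $N$.

Now modify $g_j$ by moving its values to the odd ordinals, listing
$\oo\cup(W\cap\oo_j)$ on the even integers, and putting $0$ elsewhere.
The above properties remain true, and $g_j\in G_j$. Let
$\mu_j=c_j(g_j)$. The function $e_{\mu_j}$ differs from $g_j$ only at
limit ordinals $\xi\in L_m$, where its value is $c_j(g_j|\xi)\in N$. So
$P_{\mu_j}=N\cap\oo_j$, and $\mu$ is as required. \qed

From now on we work with a fixed coding.

\bigskip
\df A {\sl frame} $Z$ consists of finite sets $Z_j\subseteq L_j$
($0\leq j\leq n$) and a finite set of nodes, whose terms lie in these
sets. For $\gamma\in Z_j\cup\{\oo_j\}$ let $\gamma^-$ be the largest
element of $Z_j$ below $\gamma$, if there is one. We require the
following for every $\gamma\in Z_j$.
\begin{itemize}
\item[(a)] $o(\gamma)\in Z_k\cup\{\oo_k\}$ for some $k$. If
$o(\gamma)^-$ exists, then $t(\gamma)=e_\gamma(o(\gamma)^-)$ belongs to
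$Z_j$.
\item[(b)] If $\gamma^-$ exists, then $\gamma^-\in P_\gamma$.
\end{itemize}
The {\sl pattern} of $Z$ is the finite structure formed by the ordered
sets $Z_j$, the function $o$, the partial function $t$ and the set of
nodes, up to isomorphism. The $\oo_j$ are regarded as fixed symbols.

\bigskip
Let $o(\gamma)$ be on level $k$ and $\xi\in Z_k\cap o(\gamma)$. Then
$e_\gamma(\xi)$ is that term of $t(\gamma),t(t(\gamma)),\dots$ at which
$o$ takes the value $\xi$. So it belongs to the frame and can be found
from the pattern.

Let $\mu$ be a node of $Z$ of rank $m$, and let $M=M_\mu$. Call $\beta$
a {\sl root} if $\beta\in Z_j\cap M$ or $\beta=\oo_j$ for some $j$. If
$\beta\in Z_j$ is a root, then so is $o(\beta)$, by elementarity. For
roots we define $s(\beta)\leq\beta$ by recursion on the level. Put
$s(\oo_j)=\oo_j$ for $j\leq m$ and $s(\oo_j)=\mu_j$ for $j>m$. For
$\beta\in Z_j$ put
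\[
 s(\beta)=\begin{cases}
   \beta & \text{if } s(o(\beta))=o(\beta),\\
   e_\beta(s(o(\beta))) & \text{otherwise.}
 \end{cases}
\]
A root $\beta$ on level $j$ is {\sl open} if $s(\beta)<\beta$. In this
case $s(\beta)\in Z_j$, and the {\sl gap} of $\beta$ is
$\{y\in Z_j:s(\beta)\leq y<\beta\}$.

\begin{lem}
For every root $\beta$ we have $P_{s(\beta)}=M\cap P_\beta$. The gaps
are disjoint from $M$, and $s(\beta)^-$ is a root whenever it exists.
Consequently the roots and the gaps can be computed from the pattern,
and every element of $Z_j\setminus M$ is in exactly one gap.
\end{lem}

\pf The equation holds for $\beta=\oo_j$ by the definition of a node.
For $\beta\in Z_j$, elementarity and induction give
\[
 M\cap P_\beta=e_\beta[M\cap P_{o(\beta)}]
   =e_\beta[P_{s(o(\beta))}]=P_{s(\beta)}.
\]
Suppose that $y\in Z_j\cap M$ and $y<\beta$. As
$y\leq\beta^-\in P_\beta$, by elementarity there is $y_1\geq y$ in
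$M\cap P_\beta=P_{s(\beta)}$. So $y<s(\beta)$. Further,
$s(\beta)^-\in P_{s(\beta)}\subseteq M$. Therefore the roots on level
$j$ are found by starting from $\oo_j$ and passing repeatedly from
$\beta$ to $s(\beta)^-$. \qed

We now define two operations on patterns. Both turn $Z$ into a larger
pattern $Z^*$, which is built level by level, for $j=1,\dots,n$. If
level $k$ is ready and $\eta\in Z_k\cup\{\oo_k\}$, let
\[
 B(\eta)=\{\xi\in Z^*_k:\ \xi<\eta,\text{ and }\xi>y
   \text{ for all } y\in Z_k \text{ with } y<\eta\}.
\]
To {\sl pad} an element $\gamma$ by $\{\xi_1<\dots<\xi_r\}$ means to
insert new elements $\tau_1<\dots<\tau_r$ immediately before $\gamma$,
with $o(\tau_i)=\xi_i$. We let $t(\tau_1)$ be the former $t(\gamma)$
(undefined if that was), and put $t(\tau_{i+1})=\tau_i$ and
$t(\gamma)=\tau_r$. Padding by the empty set changes nothing.

\bigskip
\noindent{\bf Adding a node of rank $m$}
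The levels $j\leq m$ are unchanged. On level $j>m$, pad every
$\gamma\in Z_j$ by $B(o(\gamma))$. Then add a largest element $\mu_j$,
with $o(\mu_j)=\oo_m$ and $t(\mu_j)$ undefined, and pad it by $Z_m$.
Finally add the node $(\mu_{m+1},\dots,\mu_n)$.

\bigskip
\noindent{\bf Doubling over a node $\mu$}
Take a copy $Z'$ of $Z$, by an isomorphism $x\mapsto x'$ which fixes the
roots of $\mu$ and sends all other elements to new ones. Define
$B'(\eta)$ like $B(\eta)$, with $Z'$ in place of $Z$. On level $j$ start
with $Z_j\cup Z'_j$, placing the copy of each gap immediately before
that gap. The functions $o$ and $t$ are taken from $Z$ on $Z_j$, and
from $Z'$ on $Z'_j\setminus Z_j$. Then
\begin{itemize}
\item for every open root $\beta\in Z_j$, change $t(s(\beta))$ to
$t(\beta)'$;
\item pad every element $\gamma$ of a gap, except its first element, by
$B(o(\gamma))$;
\item pad every element $\gamma$ of a copied gap by $B'(o(\gamma))$.
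\end{itemize}
The nodes of $Z^*$ are those of $Z$ and their copies.

\bigskip
\df We consider pairs $(Z,E)$, where $Z$ is a pattern and $E$ is an
equivalence relation on the subsets of $Z_n$. The {\sl historic} pairs
are those obtained from the empty pattern by finitely many steps
$(Z,E)\mapsto(Z^*,E^*)$ of the following two kinds.
\begin{itemize}
\item $Z^*$ arises by adding a node, and $E^*$ is generated by $E$.
\item $Z^*$ arises by doubling, and $E^*$ is generated by $E$ and the
pairs $(a,a')$ for $a\subseteq Z_n$.
\end{itemize}
An identity $(r,E_0)$ belongs to $\I_n$ if there are a historic pair
$(Z,E)$ and an increasing $h:r\to Z_n$ such that $a\,E_0\,b$ implies
$h[a]\,E\,h[b]$.

\bigskip
This definition involves finite objects only. For $n=1$ no padding
occurs, and doubling repeats a final segment, as in \cite{S3}.

In the rest of this section we show that both operations can be carried
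out on actual frames. A {\sl support} of a frame $Z$ is a system $W$ of
finite sets $W_j$, with $Z_j\subseteq W_j\subseteq\oo_j$, such that
\[
 W_j\cap P_\gamma\subseteq e_\gamma[W_k\cap P_{o(\gamma)}]
\]
whenever $\gamma\in Z_j$ and $o(\gamma)$ is on level $k$. We find a
support by choosing $W_n,\dots,W_0$ in this order. We also write $W$ for
the union of the $W_j$. A finite set $Z^*_k$, with
$Z_k\subseteq Z^*_k\subseteq L_k$, is {\sl tight} over $(Z,W)$ if
\[
 W_k\cap P_\eta\subseteq P_{\min B(\eta)}
\]
for every $\eta\in Z_k\cup\{\oo_k\}$ with $B(\eta)\neq\emptyset$.

\begin{lem}
Let $\gamma\in Z_j$, with $o(\gamma)$ on level $k$. Assume that $Z^*_k$
satisfies {\rm(b)} and is tight over $(Z,W)$. Let
$B(o(\gamma))=\{\xi_1<\dots<\xi_r\}$, $r\geq 1$, and put
$\tau_i=e_\gamma(\xi_i)$. Then $W_j\cap P_\gamma\subseteq P_{\tau_1}$.
In the sequence $\gamma^-,\tau_1,\dots,\tau_r,\gamma$ (without
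$\gamma^-$ if it does not exist), any two consecutive terms $y,z$
satisfy $y\in P_z$. The values of $o$ and $t$ at the $\tau_i$ and
$\gamma$, computed with respect to $Z^*_k$, are those prescribed by
padding.
\end{lem}

\pf We have
\[
 W_j\cap P_\gamma\subseteq e_\gamma[W_k\cap P_{o(\gamma)}]
  \subseteq e_\gamma[P_{\xi_1}]=P_{\tau_1}.
\]
In particular, $\gamma^-\in P_{\tau_1}$. By (b),
$\xi_i\in P_{\xi_{i+1}}$ and $\xi_r\in P_{o(\gamma)}$. Applying
$e_\gamma$, we get $\tau_i\in P_{\tau_{i+1}}$ and $\tau_r\in P_\gamma$.
The last statement follows from $e_{\tau_i}=e_\gamma|\xi_i$, since the
predecessor of $\xi_1$ in $Z^*_k$ is the predecessor of $o(\gamma)$ in
$Z_k$. \qed

If $B(o(\gamma))$ is empty, then the predecessor of $o(\gamma)$ does not
change, and neither does $t(\gamma)$. So in both cases the padding of
$\gamma$ is realized by ordinals lying strictly between $\gamma^-$ and
$\gamma$.

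\begin{lem}
Let $Z$ be a frame with support $W$. Let $\mu$ be a node of rank $m$
with $W_j\subseteq e_{\mu_j}[\oo]$ for $m<j\leq n$. Then $Z$ extends to
a frame whose pattern arises by adding a node of rank $m$, the new node
being $\mu$.
\end{lem}

\pf We construct $Z^*_j$, tight over $(Z,W)$, by induction on $j$. For
$j\leq m$ put $Z^*_j=Z_j$. For $j>m$ pad the elements of $Z_j$ by Lemma
3, and add the elements of $e_{\mu_j}[Z_m]\cup\{\mu_j\}$. If $\tau$ is
one of the latter, then $W_j\subseteq e_{\mu_j}[\oo]\subseteq P_\tau$.
So they lie above $Z_j$, the least of them satisfies (b), and tightness
holds at $\oo_j$. For the others (b) follows from (b) for $Z_m$, by
applying $e_{\mu_j}$. The values of $o$ and $t$ are as prescribed.
Tightness at the elements of $Z_j$ is given by Lemma 3. \qed

\df Let $Z$ be a frame with support $W$, let $\mu$ be one of its nodes,
and let $M=M_\mu$. A {\sl twin} of $(Z,W)$ in $M$ is given by a
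one-to-one map $x\mapsto x'$ from $W$ into $M$ with the following
properties. It fixes the elements of $W\cap M$. It carries $Z$ and $W$
onto a frame $Z'$ with support $W'$, and is an isomorphism of their
patterns. Finally, $y\in P_\gamma$ if and only if $y'\in P_{\gamma'}$,
for $y\in W$ and $\gamma\in\bigcup_j Z_j$.

\begin{lem}
If $Z'$ is a twin of $Z$ in $M_\mu$, then there is a frame extending
both, whose pattern arises by doubling $Z$ over $\mu$, with $Z'$ as the
copy.
\end{lem}

\pf If $x\in Z_j\setminus M$, then $x'\notin Z_j$, as the map is
one-to-one and fixes $Z_j\cap M$. Let $\beta$ be an open root. The image
of its gap lies between the same consecutive roots as the gap itself.
The largest element of this image, $(\beta^-)'$, is the predecessor of
$\beta$ in $Z'$. So it is in $P_\beta$, and it is also in $M$. By Lemma
2,
\begin{equation}
 (\beta^-)'\in P_{s(\beta)}.
\end{equation}
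Hence the image comes before the gap, and $Z_j\cup Z'_j$ is ordered as
the operation requires.

By induction on $j$ we construct $Z^*_j$ so that it agrees with the
operation, satisfies (a) and (b), and is tight over both $(Z,W)$ and
$(Z',W')$. There is nothing to do for $j=0$. Throughout, $\gamma^-$
denotes the predecessor in $Z$.

Let $\gamma$ be an element which is to be padded. If it is in a gap and
is not the first one there, its predecessor in $Z_j\cup Z'_j$ is its
predecessor in $Z_j$. If it is in a copied gap, its predecessor in
$Z_j\cup Z'_j$ is its predecessor in $Z'_j$. So Lemma 3, applied to $Z$
or to $Z'$, provides the padding between $\gamma$ and this predecessor.
It also gives (a), (b) and the prescribed values of $t$ for $\gamma$ and
for the inserted elements. This defines $Z^*_j$.

The remaining elements are the roots and the first elements of the gaps.
Nothing is inserted before them. So a root has the same predecessor in
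$Z^*_j$ as in $Z_j$, while the predecessor of $s(\beta)$, for $\beta$
open, is $(\beta^-)'$. Thus (b) holds for them, by (1) in the second
case.

We check (a) for these elements. If $\gamma$ is a root or
$\gamma=\mu_j$, then $o(\gamma)$ is a root on a lower level. Its
predecessor has not changed, so $t(\gamma)$ has not changed. Otherwise
$\gamma=s(\beta)$ for an open $\beta\in Z_j$. Put $\eta=o(\beta)$. Then
$\eta$ is open and $o(\gamma)=s(\eta)$, whose new predecessor is
$(\eta^-)'$. This is also the predecessor of $\eta$ in $Z'$. Therefore
\[
 e_\gamma((\eta^-)')=e_\beta((\eta^-)')=t(\beta)',
\]
which belongs to $Z'_j$ and is the prescribed value.

Next we check tightness over $(Z,W)$ at $\eta\in Z_j\cup\{\oo_j\}$. If
$\eta$ is a root, $B(\eta)$ is empty. If $\eta$ is in a gap and is not
first, then $B(\eta)$ is its padding and Lemma 3 applies. If $\eta$ is
the first element of a gap, then $\min B(\eta)$ is $\eta'$ or the first
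element of the padding of $\eta'$. In either case
$W'_j\cap P_{\eta'}\subseteq P_{\min B(\eta)}$, using Lemma 3 for $Z'$.
By Lemma 2 we have $P_\eta\subseteq M$. So the twin map fixes the
elements of $W_j\cap P_\eta$, and
$W_j\cap P_\eta\subseteq W'_j\cap P_{\eta'}$, as needed.

Finally we check tightness over $(Z',W')$ at $\eta\in Z'_j\cup\{\oo_j\}$.
If $\eta$ is in a copied gap, $B'(\eta)$ is its padding and Lemma 3
applies. If $\eta$ is a root which is not open, $B'(\eta)$ is empty. If
$\eta$ is an open root, then $\min B'(\eta)=s(\eta)$, and
$W'_j\cap P_\eta\subseteq M\cap P_\eta=P_{s(\eta)}$. \qed

\section{The independence result}

\begin{thm}
Assume $(A_j)$ for $2\leq j\leq n$; for instance, let $V=L$. Then there
is a notion of forcing of cardinality $\aleph_n$ which preserves all
cardinals and adds a coloring $F:[\oo_n]^{<\oo}\to\oo$ realizing only
identities from $\I_n$.
\end{thm}

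Fix a coding as in Lemma 1. A condition in $Q$ is a pair $(Z,f)$, where
$Z$ is a frame and $f$ maps the subsets of $Z_n$ into $\oo$. We require
that the pattern of $Z$, together with the relation $f(a)=f(b)$, be a
historic pair. Put $(Z^*,f^*)\leq(Z,f)$ if $Z^*$ contains all ordinals
and all nodes of $Z$, and $f^*\supseteq f$. Clearly $|Q|=\aleph_n$.

\begin{lem}
Let $p\in Q$, $m<n$ and $x\in H(\chi)$. There are $N\prec H(\chi)$ of
cardinality $\aleph_m$, containing $x$, $Q$ and the coding, and there is
$q\leq p$ having a node $\mu$ of rank $m$ with $M_\mu=N\cap\oo_n$.
\end{lem}

\pf Apply Lemma 1 to a support of the frame of $p$, and then apply Lemma
4. Give distinct unused colors to the new sets. \qed

\begin{lem}
Let $N$ and $q$ be as in Lemma 6. Then $D\cap N$ is predense below $q$
for every dense open set $D\subseteq Q$ with $D\in N$.
\end{lem}

\pf Let $r=(Z,f)\leq q$. We may assume that $r\in D$. Let $W$ be a
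support of $Z$. The set $W\cap N$ is an element of $N$. So is the finite
object which records the pattern of $Z$, the positions of the $Z_j$ and
$W_j$ in $W$, the relation $y\in P_\gamma$ on $W$, and the values of
$f$. By elementarity there is $r'=(Z',f')\in D\cap N$ such that $Z'$ is
a twin of $Z$ in $M_\mu$ and $f'(a')=f(a)$ for all $a\subseteq Z_n$.

Let $Z^*$ be the frame given by Lemma 5. The functions $f$ and $f'$
agree on their common domain, since the twin map fixes $Z_n\cap Z'_n$
pointwise. Extend $f\cup f'$ to $f^*$ by giving distinct unused colors
to the remaining subsets of $Z^*_n$. The relation $f^*(a)=f^*(b)$ is
then the one prescribed in the doubling step. So $(Z^*,f^*)$ is a
condition below both $r$ and $r'$. \qed

\begin{lem}
$Q$ preserves all cardinals.
\end{lem}

\pf Let $m<n$, and let $p$ force that $\dot g$ maps $\oo_m$ into
$\oo_{m+1}$, these being the ordinals of the ground model. Take $N$ and
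$q$ from Lemma 6 with $\dot g\in N$. As $\oo_m\subseteq N$, Lemma 7
shows that $q$ forces the range of $\dot g$ to lie in the bounded set
$N\cap\oo_{m+1}$. So $\aleph_1,\dots,\aleph_n$ are preserved. The larger
cardinals are preserved because $|Q|=\aleph_n$. \qed

We can now prove Theorem 1. Let $G\subseteq Q$ be generic. Let $S$ be
the union of the sets $Z_n$, and $F$ the union of the functions $f$,
over all $(Z,f)\in G$. By Lemma 6, $S$ is unbounded in $\oo_n$, so it
has order type $\oo_n$. Every finite subset of $S$ is contained in the
top level of a single condition from $G$. Hence every identity realized
by $F:[S]^{<\oo}\to\oo$ belongs to $\I_n$. It remains to transfer $F$ to
$\oo_n$ by the increasing enumeration of $S$. \qed

\section{The positive result}

\begin{thm}
Assume $(A_j)$ for $2\leq j<n$. Then every coloring
$F:[\oo_n]^{<\oo}\to\oo$ realizes every identity in $\I_n$.
\end{thm}

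\pf We may assume that, if $n\geq 2$, then $(A_n)$ holds as well.
Indeed, Jensen's forcing adds $\Box_{\oo_{n-1}}$ without adding
sequences of length $\oo_{n-1}$ (see \cite{C}). It therefore preserves
$\aleph_1,\dots,\aleph_n$ and the assumptions, and it does not change
the identities realized by $F$. Fix a coding as in Lemma 1.

We prove the following statement by induction on the construction of a
historic pair. For every expansion $\A$ of $\A_0$ to a countable
language, there is a frame $Z$ with the given pattern such that $F$ is
constant on the classes of the given relation $E$, and $M_\mu\prec\A$
for every node $\mu$ of $Z$. This implies the theorem.

The statement is trivial for the empty pattern. If the last step adds a
node, take a frame for the previous pair and the same $\A$. Then apply
Lemma 1 with $x=\A$, followed by Lemma 4.

Assume that the last step is a doubling. Let $\A^+$ be $\A$ expanded by
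the relations $F(\{x_1,\dots,x_r\})=i$, for $r,i<\oo$, and, for each
$m<n$, by the set of nodes $\nu$ of rank $m$ with $M_\nu\prec\A$. Take a
frame $Z$ for the previous pair and $\A^+$, with a support $W$. Let
$\mu$ be the node over which we double.

One first order formula of $\A^+$, with parameters from $W\cap M_\mu$,
says of a tuple that it is the image of $W$ under a map $x\mapsto x'$
with the following properties. The map has all the properties of a twin
map, except that its range need not lie in $M_\mu$; we have
$M_{\nu'}\prec\A$ for all nodes $\nu$ of $Z$; and $F(a')=F(a)$ for all
$a\subseteq Z_n$. The enumeration of $W$ satisfies this formula. As
$M_\mu\prec\A^+$, so does a tuple from $M_\mu$. We thus get a twin $Z'$
in $M_\mu$, and the frame given by Lemma 5 is as required. \qed

\section{Two-cardinal models}

Let $T$ be a countable first order theory with a distinguished unary
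predicate $U$. A model of $T$ has {\sl type} $(\lambda,\kappa)$ if it
has $\lambda$ elements, at most $\kappa$ of which are in $U$. Add Skolem
functions and their axioms to $T$. Let $T^*$ be the result of adding
further, for every $(r,E)\in\I_n$ and every finite set $\Sigma$ of
terms, the following sentence. There are distinct $x_0,\dots,x_{r-1}$
such that
\[
 U(\sigma(x_a))\ \rightarrow\ \sigma(x_a)=\sigma(x_b)
\]
whenever $a\,E\,b$ and $\sigma\in\Sigma$ has $|a|$ variables. Here $x_a$
is the sequence of the $x_i$, $i\in a$, in increasing order of the
indices. The next theorem follows by Shelah's method \cite{S1}.

\begin{thm}
{\rm(i)} Assume $(A_j)$ for $2\leq j<n$. If every finite subset of $T$
has a model of type $(\aleph_n,\aleph_0)$, then $T^*$ is consistent.

{\rm(ii)} Assume that there is a coloring $F$ as in Theorem 1. If $T^*$
is consistent, then $T$ has a model of type $(\aleph_n,\aleph_0)$.
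\end{thm}

\pf (i) Take a model of type $(\aleph_n,\aleph_0)$ of a finite part of
$T$, with universe $\oo_n$, and expand it by Skolem functions. Given
$\Sigma$, color a finite set $a$ by recording, for each $\sigma\in\Sigma$
with $|a|$ variables, whether its value at the increasing enumeration of
$a$ is in $U$, and if so, that value. There are countably many colors.
By Theorem 2 the model satisfies all the added sentences.

(ii) Add constants $c_\alpha$ for $\alpha<\oo_n$, and axioms saying that
they are distinct. Add also the axioms
$U(\sigma(c_a))\rightarrow\sigma(c_a)=\sigma(c_b)$, for all finite sets
$a,b\subseteq\oo_n$ of equal size with $F(a)=F(b)$ and all terms
$\sigma$ with $|a|$ variables. On any finite set $F$ induces an identity
from $\I_n$. So these axioms are consistent with $T^*$, by compactness.
In a model of them, the Skolem hull of the constants is a model of $T$
of cardinality $\aleph_n$. Each of its elements in $U$ is determined by
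a term and a color, so there are only countably many such elements. \qed

Both parts apply in the extension of $L$ given by Theorem 1. There, $T$
has a model of type $(\aleph_n,\aleph_0)$ if and only if $T^*$ is
consistent. In particular, the pair $(\aleph_n,\aleph_0)$ is countably
compact, and the set of sentences true in all models of this type is
recursively enumerable. Since the consistency of $T^*$ is absolute, this
extension has a model of type $(\aleph_n,\aleph_0)$ for each of its
countable theories which has one in any outer model satisfying the
assumptions of Theorem 2, whatever the cardinal arithmetic there may be.
For $n=2$ this covers all outer models of ZFC.

\begin{thebibliography}{KS2}

\bibitem[BS]{BS} J. E. Baumgartner, S. Shelah.
Remarks on superatomic Boolean algebras,
{\sl Annals of Pure and Applied Logic \bf 33} (1987), 109--129.

\bibitem[C]{C} J. Cummings.
Notes on singular cardinal combinatorics,
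{\sl Notre Dame Journal of Formal Logic \bf 46} (2005), 251--282.

\bibitem[GS1]{GS1} M. Gilchrist, S. Shelah.
Identities on cardinals less than $\aleph_\oo$,
{\sl Journal of Symbolic Logic \bf 61} (1996), 780--787.

\bibitem[GS2]{GS2} M. Gilchrist, S. Shelah.
The consistency of
ZFC $+\ 2^{\aleph_0}>\aleph_\oo+\I(\aleph_2)=\I(\aleph_\oo)$,
{\sl Journal of Symbolic Logic \bf 62} (1997), 1151--1160.

\bibitem[J]{J} R. B. Jensen.
The fine structure of the constructible hierarchy,
{\sl Annals of Mathematical Logic \bf 4} (1972), 229--308.

\bibitem[KS1]{KS1} P. Komj\'ath, S. Shelah.
On uniformly antisymmetric functions,
{\sl Real Analysis Exchange \bf 19} (1993--1994), 218--225.

\bibitem[KS2]{KS2} P. Komj\'ath, S. Shelah.
Coloring finite subsets of uncountable sets,
{\sl Proc. Amer. Math. Soc. \bf 124} (1996), 3501--3505.

\bibitem[N]{N} I. Neeman.
Forcing with sequences of models of two types,
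{\sl Notre Dame Journal of Formal Logic \bf 55} (2014), 265--298.

\bibitem[S1]{S1} S. Shelah.
Two cardinal compactness,
{\sl Israel Journal of Mathematics \bf 9} (1971), 193--198.

\bibitem[S2]{S2} S. Shelah.
A two-cardinal theorem and a combinatorial theorem,
{\sl Proc. Amer. Math. Soc. \bf 62} (1977), 134--136.

\bibitem[S3]{S3} S. Shelah.
Appendix to ``Models with second order properties II'',
{\sl Annals of Mathematical Logic \bf 14} (1978), 223--226.

\bibitem[S4]{S4} S. Shelah.
Reflecting stationary sets and successors of singular cardinals,
{\sl Archive for Mathematical Logic \bf 31} (1991), 25--53.

\bibitem[S5]{S5} S. Shelah.
The pair $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness,
{\sl Logic Colloquium '01}, Lecture Notes in Logic {\bf 20} (2005),
402--433.

\bibitem[T]{T} S. Todor\v{c}evi\'c.
A note on the proper forcing axiom,
{\sl Contemporary Mathematics \bf 31} (1984), 209--218.

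\end{thebibliography}
\end{document}
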